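# Learning Optimal Auctions with Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sample complexity of revenue maximization in the signals model of Devanur, Huang and Psomas (STOC 2016). Each of $n$ bidders has a public signal, higher signals give stochastically higher values, and the seller learns from past (signal, value) pairs. For regular values whose top $q$-fraction of signals is negligible, the answer is $\tilde\Theta(n\varepsilon^{-4}+q^{-1}\varepsilon^{-3})$. The previous bounds were $\tilde O(n^2q^{-1}\varepsilon^{-4})$ and $\tilde\Omega(\varepsilon^{-4})$.

We also treat $d$-dimensional signals, which that work left open. For fixed $d$ and values in $[0,1]$, the sample complexity is $\Theta(n\log^d(2n)\,\varepsilon^{-d-2})$, with no gap even in the logarithms. For fixed $n$, small fixed $\varepsilon$ and uniform signals of growing dimension, it is $\exp(\tilde\Theta(\sqrt d))$.

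## 1 Introduction

To run Myerson's optimal auction [M81], a seller must know every bidder's value distribution. Cole and Roughgarden [CR14] asked how many samples can replace this knowledge, and Guo, Huang and Zhang [GHZ19] gave the answer up to logarithmic factors. That model supplies samples from each bidder's own distribution. In many markets, however, the seller has never met the bidders and sees only features such as income or click-through rate.

Devanur, Huang and Psomas [DHP16] introduced the *signals model* for this situation:

> *Each bidder independently draws a public signal and a private value from one unknown joint distribution. A higher signal gives a stochastically higher value. The seller sees $m$ past (signal, value) pairs and the signals of $n$ new bidders, and then chooses a truthful auction. The benchmark is Myerson's auction for the true conditional distributions.*

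The difficulty is that a new bidder's signal may never occur in the data. For one-dimensional signals and regular values, [DHP16] showed that $\tilde O(n^2q^{-1}\varepsilon^{-4})$ samples suffice for a $(1-\varepsilon)$-approximation. Here $q$ is a fraction of top signals that can be ignored at little cost. For one bidder, they proved the bounds $\tilde O(q^{-1}\varepsilon^{-3})$ and $\tilde\Omega(\varepsilon^{-4})$.

Two questions remained. What is the right dependence on $n$, $q$ and $\varepsilon$? And, as [DHP16] ask, what happens when signals have many dimensions? Table 1 answers both for every fixed dimension.

| Values | Previous bounds, $d=1$ | Upper bound (Theorem 1) | Lower bound (Theorem 2) |
|---|---|---|---|
| $[0,1]$, additive error | – | $O(n\log^d(2n)\,\varepsilon^{-d-2})$ | $\Omega(n\log^d(2n)\,\varepsilon^{-d-2})$ |
| $[1,H]$ | – | $\tilde O(nH\varepsilon^{-d-2})$ | $\Omega(nH\varepsilon^{-d-2})$ |
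| regular | $\tilde O(n^2q^{-1}\varepsilon^{-4})$, $\tilde\Omega(\varepsilon^{-4})$ | $\tilde O\big((\frac n\varepsilon+\frac1q)\varepsilon^{-d-2}\big)$ | $\Omega\big((\frac n\varepsilon+\frac1q)\varepsilon^{-d-2}\big)$ |

*Table 1: The number of (signal, value) pairs needed. Theorem 2 states the parameter ranges of the lower bounds.*

The algorithm estimates each bidder's distribution from a window of samples just below her signal, and runs Myerson's auction on the estimates. Windows are narrow near the top of the signal range and widen in proportion to the distance from it.

The analysis has two parts. *Revenue monotonicity* shows that underestimating the bidders is safe. *Revenue smoothness* shows that it costs little. For the second part we summarize the whole market by one function: the average profit from a single bidder when the seller's cost is $t$. A multiplicative error in this function passes to the $n$-bidder revenue unchanged, and only an additive error is multiplied by $n$. The windows are chosen so that almost all of their bias is multiplicative.

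**Correlated Coordinates.** For $d=1$ the signal distribution is arbitrary and unknown. For $d\ge2$ the coordinates may be correlated, provided their joint density is within a constant factor of a product density.

**Growing Dimension.** The bounds in Table 1 are exponential in $d$. Theorem 3 shows that, for uniform signals at fixed accuracy, the true growth is exponential only in $\sqrt d$, up to logarithms.

### 1.1 Comparison with Previous Approaches

Using the samples immediately below a bidder's signal is the idea of [DHP16]. With windows of a common width $w$, this in effect deletes the top $w$-fraction of signals. That can cost about $nw$, so every window has to be narrow. Our windows instead act like deleting each bidder with a small probability, which costs only that fraction of the revenue. Geometrically growing bins go back to Birgé's work on monotone densities [B87], which Biau and Devroye [BD03] extended to several dimensions.

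Running the optimal auction for a dominated empirical distribution is due to [RS16, GHZ19]. The split into monotonicity and smoothness is from [GHZ19], who prove smoothness by an information-theoretic argument. Jin, Lu and Xiao [JLX23] prove smoothness for anonymous reserves directly from a revenue formula, truncating in the regular case. We also argue directly, through the profit function.

Unlike these works, we do not require the estimates to be dominated with high probability. We charge for the expected violation, which avoids union bounds and gives the exact logarithmic factor.

Our lower bounds place independent copies of a hard single-bidder pair at different signals, as in [DHP16]. The regular pair adapts that of Huang, Mansour and Roughgarden [HMR18].

### 1.2 Other Related Work

Without signals, [GHTZ21] extends the bounds of [GHZ19] to all strongly monotone problems, and [JTWZ26] removes the logarithmic gaps for a single buyer. Xie, Zhu and Shishkin [XZS22] study minimax rates for pricing to one buyer with a continuous covariate. Estimation of stochastically ordered conditional distributions is studied in [MD20, HZG21]. These last two works measure statistical error rather than revenue.

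**Organization.** Section 2 fixes notation. Section 3 gives the algorithm and the monotonicity step, and Section 4 proves smoothness. Section 5 contains the lower bounds, and Section 6 treats growing dimension.

## 2 Notation and Preliminaries

**Notation.** Write $(x)_+=\max\{x,0\}$. For a value distribution $D$, let $G_D(v)=\Pr[V\ge v]$ and $v_D(u)=\sup\{v:G_D(v)\ge u\}$. If $U$ is uniform on $(0,1]$, then $v_D(U)\sim D$. We write $D\succeq D'$ if $G_D\ge G_{D'}$, and $D\wedge T$ for the law of $\min\{V,T\}$. We call $D$ *regular* if its revenue curve $R(u)=u\,v_D(u)$ is concave on $(0,1]$.

Outside Section 6, asymptotic notation hides factors that depend only on $d$ and the constant $\kappa$ defined below.

### 2.1 Signals

An instance consists of a signal distribution $\mu$ on $[0,1]^d$ and value distributions $D^\sigma$. We require $D^\sigma\succeq D^{\sigma'}$ whenever $\sigma\ge\sigma'$ coordinatewise, and write $G_\sigma$ for $G_{D^\sigma}$.

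We assume that $\mu$ has a density in $[1/\kappa,\kappa]$ with respect to the product of its marginals. For $d=1$ this always holds with $\kappa=1$. For $d\ge2$ some assumption is needed, because monotonicity says nothing about signals on an antichain.

Algorithm 1 only compares signal coordinates, breaking ties by independent random tags. We may therefore assume that every marginal of $\mu$ is uniform.

Auctions are dominant-strategy truthful and individually rational, with nonnegative payments. Let $\mathrm{Opt}(\cdot)$ denote the optimal revenue for a product distribution. The benchmark, assumed finite, is
$$\mathrm{OPT}=\mathbf E\,\mathrm{Opt}(D^{\sigma_1}\times\dots\times D^{\sigma_n}).$$
As in [DHP16], a learner's revenue is averaged over the samples, signals and values. The target is $\mathrm{OPT}-\varepsilon$ for values in $[0,1]$, and $(1-\varepsilon)\mathrm{OPT}$ in the other settings, where $0<\varepsilon<1$.

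In the regular setting every $D^\sigma$ is regular, and a tail condition is needed. Let $\rho(\sigma)=\sup_p pG_\sigma(p)$. Let $\mathrm{OPT}^S$ be the benchmark when bidders with signals in $S$ are removed. The instance has a *$q$-bounded tail* if there is a set $S$ of probability $q\in(0,1)$ such that

- $\rho(\sigma)\ge\rho(\sigma')$ for all $\sigma\in S$ and $\sigma'\notin S$, and
- $\mathrm{OPT}^S\ge(1-\varepsilon/2)\mathrm{OPT}$.

For $d=1$ one can take $S$ to be the top $q$-fraction of signals. This is the small-tail assumption of [DHP16], at accuracy $\varepsilon/2$.

### 2.2 Myerson's Auction

Define the *profit function* of $D$ by
$$\pi_D(t)=\sup_{p\ge0}\,(p-t)\,G_D(p),\qquad t\ge0.$$
For bounded $D$, let $Z_D$ be the positive part of the ironed virtual value of a draw from $D$.

**Fact 2.1** ([M81]; see [E07] for discrete distributions). *For bounded distributions,*
$$\mathrm{Opt}(D_1\times\dots\times D_n)=\mathbf E\max_iZ_{D_i},\qquad \mathbf E(Z_D-t)_+=\pi_D(t).$$
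*For the distributions of Section 5, an auction with allocation $x$ earns at most $\mathbf E\sum_ix_i\varphi_i(v_i)$, where $\varphi_i$ is the virtual value.*

The second identity is Myerson's theorem for one bidder and seller's cost $t$.

For a finitely supported product distribution $\mathbf D$, Myerson's auction $M_{\mathbf D}$ first rounds each bid down to the support; a bid below the support loses. It sells to the highest nonnegative ironed virtual value, breaks ties by index, and charges the threshold bid.

**Fact 2.2** (Strong revenue monotonicity [DHP16]). *If $D_i'\succeq D_i$ for all $i$, then $M_{\mathbf D}$ earns at least $\mathrm{Opt}(\mathbf D)$ on $\mathbf D'$.*

For a bounded $Z\ge0$, let $W(Z)$ be the expected maximum of $n$ independent copies of $Z$. Let $\mathrm{OPT}_T$ be the benchmark with all values capped at $T$. Draw $\sigma\sim\mu$ and put $Z_T=Z_{D^\sigma\wedge T}$. Fact 2.1 gives
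$$\mathrm{OPT}_T=W(Z_T),\qquad \mathbf E(Z_T-t)_+=\mathbf E_\sigma\,\pi_{D^\sigma\wedge T}(t).\tag{1}$$
Capping the bids shows that $\mathrm{OPT}_T\le\mathrm{OPT}$. Fatou's lemma, applied to the payments, gives $\mathrm{OPT}_T\to\mathrm{OPT}$ as $T\to\infty$. The same statements hold after removing the bidders with signals in $S$.

## 3 Empirical Algorithm

The algorithm has a cap $T$ and a scale $B\ge1$. Put
$$\eta=\frac{\varepsilon}{120\kappa^2d},\qquad \Lambda=1+\ln(1+B),\qquad N=\Big\lceil \frac{B\Lambda^d}{\eta^{d+2}}\Big\rceil,\qquad k_0=1+\Big\lceil\frac{\eta N}B\Big\rceil .$$

**Algorithm 1.** Draw $d+1$ batches of $N$ samples each. For a bidder with signal $\sigma$, form an estimate $\tilde D^\sigma$ as follows.

1. For each $j\le d$, let $r$ count the samples of batch $j$ whose $j$-th coordinate is at least $\sigma_j$. Let $\underline\sigma_j$ be the $(r+k_0+\lceil\eta r\rceil)$-th highest $j$-th coordinate in that batch.
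2. If this rank exceeds $N$ for some $j$, *discard* the bidder: let $\tilde D^\sigma$ be the point mass at $0$.
3. Otherwise, take the $k$ samples of batch $d+1$ with signals in the box $\prod_j[\underline\sigma_j,\sigma_j]$, and cap their values at $T$. Give each of these values mass $(1-\eta)/(k+1)$, and put the remaining mass at $0$.

Run Myerson's auction for $\tilde D^{\sigma_1}\times\dots\times\tilde D^{\sigma_n}$.

The estimates do not depend on the bids, so the auction is truthful.

**Theorem 1.** *Algorithm 1 meets the revenue target with $m=O(B\log^d(2B)\,\varepsilon^{-d-2})$ samples in each of the following settings.*

1. *Values lie in $[0,1]$, with $T=1$ and $B=n$.*
2. *Values lie in $[1,H]$, with $T=H$ and $B=nH$.*
3. *The instance is regular with a $q$-bounded tail. Here $B=\lceil32(n/\varepsilon+1/q)\rceil$, and $T$ is the second-highest value among $B$ additional samples.*

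**Analysis via Revenue Monotonicity.** We first reduce the problem from $n$ bidders to one. The next lemma is an approximate form of the standard fact that the increasing convex order is preserved by maxima of independent variables.

**Lemma 3.1.** *Let $Z,Z'\ge0$ be bounded, and let $\alpha\in[0,1]$ and $b_0,b_1\ge0$. Suppose that*
$$\mathbf E(Z'-t)_+\ge\alpha\,\mathbf E(Z-t)_+-b_0-b_1t\qquad\text{for all }t\ge0.$$
*Then $W(Z')\ge\alpha W(Z)-nb_0-nb_1\big(W(Z)+W(Z')\big)$.*

*Proof.* Let $Z^\circ$ equal $Z$ with probability $\alpha$, independently, and $0$ otherwise. Then $\mathbf E(Z^\circ-t)_+=\alpha\mathbf E(Z-t)_+$. The largest of $n$ copies of $Z$ survives with probability $\alpha$, so $W(Z^\circ)\ge\alpha W(Z)$.

Replace the $n$ copies of $Z^\circ$ by copies of $Z'$, one at a time. At a given step, let $M$ be the maximum of the other variables, with $M=0$ if $n=1$. Since $\max\{M,X\}=M+(X-M)_+$, the step loses at most $b_0+b_1\mathbf EM$. Finally, $\mathbf EM\le W(Z)+W(Z')$. ∎

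**Lemma 3.2.** *Fix finitely supported estimates $\tilde D^\sigma$ on $[0,T]$, with survival functions $\tilde G_\sigma$. Let $Z\ge0$ be bounded, and let $\alpha\in[0,1]$, $b\ge0$ and $\Delta(\sigma)\ge0$. Suppose that*

1. *$\tilde G_\sigma(v)\le G_\sigma(v)+\Delta(\sigma)$ for all $\sigma$ and all $v\in(0,T]$;*
2. *$\mathbf E_\sigma\pi_{\tilde D^\sigma}(t)\ge\alpha\mathbf E(Z-t)_+-b$ for all $t\ge0$.*

*Then Myerson's auction for the estimates earns at least $\alpha W(Z)-nb-nT\,\mathbf E_\sigma\Delta(\sigma)$.*

*Proof.* Fix the signals, and write $V_i=v_{D^{\sigma_i}}(U_i)$. Put $V_i'=\max\{V_i,T\}$ if $U_i>1-\Delta(\sigma_i)$, and $V_i'=V_i$ otherwise. For $v\in(0,T]$,
$$\Pr[V_i'\ge v]=\min\{1,\ G_{\sigma_i}(v)+\Delta(\sigma_i)\}\ge\tilde G_{\sigma_i}(v).$$
By Fact 2.2, the auction earns at least $\mathrm{Opt}(\prod_i\tilde D^{\sigma_i})$ on the values $V'$.

The profiles $V$ and $V'$ differ with probability at most $\sum_i\Delta(\sigma_i)$, and the revenue always lies in $[0,T]$. So the revenue on $V$ is smaller by at most $T\sum_i\Delta(\sigma_i)$.

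Now average over the signals. By Fact 2.1, the average of $\mathrm{Opt}(\prod_i\tilde D^{\sigma_i})$ is $W(Z')$, where $Z'=Z_{\tilde D^\sigma}$ and $\sigma\sim\mu$. Lemma 3.1 gives $W(Z')\ge\alpha W(Z)-nb$. ∎

This proof does not use the order on signals. It remains to verify the two hypotheses for Algorithm 1.

## 4 Revenue Smoothness

We use one concentration bound, proved in Appendix A.

**Lemma 4.1.** *Draw $k\ge0$ independent uniform points in $[0,1]$, and let $C(u)$ count those that are at most $u$. There is a random variable $\Gamma\ge0$ with $\mathbf E\Gamma\le2/\eta$ such that, for all $u\in[0,1]$,*
$$(1-\eta)C(u)\le(k+1)u+\Gamma,\qquad C(u)\ge(1-\eta)(k+1)u-\Gamma .$$

The next lemma bounds the cost of moving from $\sigma$ down to $\underline\sigma$. We set $f(\underline\sigma)=0$ for a discarded bidder.

**Lemma 4.2** (Windows). *There is $\xi\ge0$, determined by the first $d$ batches, with $\mathbf E\xi\le8d\eta/B$ and the following property. For every nondecreasing $f:[0,1]^d\to[0,T]$,*
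$$\mathbf E_\sigma f(\underline\sigma)\ge(1-3\kappa^2d\eta)\,\mathbf E_\sigma f(\sigma)-\kappa T\xi .$$

*Proof.* Fix a coordinate $j$. Apply Lemma 4.1 to the $N$ numbers $1-x$, where $x$ runs over the $j$-th coordinates in batch $j$. Put $\xi_j=(2\Gamma+k_0+1)/(N+1)$. Since $k_0+1\le3+\eta N/B$ and $N\ge B/\eta^2$,
$$\mathbf E\xi_j\le\frac\eta B+\frac7{\eta N}\le\frac{8\eta}B.$$

Let $y$ be a value of this coordinate, with rank $r=C(1-y)$ and window end $\underline y$. Suppose that $1-y\le(1-3\eta)(1-z)-\xi_j$ for some $z\in[0,1]$. Using $(1+\eta)(1-3\eta)\le(1-\eta)^2$, we get
$$\begin{aligned}
r+k_0+\lceil\eta r\rceil&\le\tfrac{1+\eta}{1-\eta}\big((N+1)(1-y)+\Gamma\big)+k_0+1\\
&\le(1-\eta)(N+1)(1-z)-\Gamma\ \le\ C(1-z).
\end{aligned}$$
So $\underline y$ exists and is at least $z$. For uniform $y$, this gives
$$\Pr[\underline y\ge z]\ge(1-3\eta)(1-z)-\xi_j.$$
Integrating over level sets yields $\int g(\underline y)\,dy\ge(1-3\eta)\int g-T\xi_j$ for every nondecreasing $g:[0,1]\to[0,T]$.

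Apply this to one coordinate after another, and put $\xi=\sum_j\xi_j$. Then
$$\int\big(f(\sigma)-f(\underline\sigma)\big)\,d\sigma\le3d\eta\int f+T\xi .$$
The integrand on the left is nonnegative, so replacing $d\sigma$ by $\mu$ costs at most a factor $\kappa$. Also $\int f\le\kappa\,\mathbf E_\sigma f(\sigma)$. ∎

**Lemma 4.3** (Estimates). *There are $\Delta(\sigma)\ge0$ such that, for all $v\in(0,T]$,*
$$(1-2\eta)G_{\underline\sigma}(v)-\Delta(\sigma)\le\tilde G_\sigma(v)\le G_\sigma(v)+\Delta(\sigma).$$
*Averaged over the samples and over $\sigma\sim\mu$, they satisfy $\mathbf E\Delta(\sigma)\le2\kappa^2\eta/B$.*

*Proof.* For a discarded bidder take $\Delta(\sigma)=0$. Otherwise, condition on the box $X$ and the number $k$ of samples in it. Their values are independent draws from a mixture whose survival function $\bar G$ satisfies $G_{\underline\sigma}\le\bar G\le G_\sigma$.

Writing these values as quantiles of uniform points gives $\tilde G_\sigma(v)=(1-\eta)C(\bar G(v))/(k+1)$. By Lemma 4.1, both inequalities hold with $\Delta(\sigma)=\Gamma/(k+1)$. Since $k$ is binomial,
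$$\mathbf E[\Delta(\sigma)\mid X]\le\frac2\eta\cdot\frac1{(N+1)\mu(X)}\le\frac{2\kappa}{\eta N\operatorname{vol}(X)}.$$

At the cost of another factor $\kappa$, we may take $\sigma$ to be uniform. The $d$ sides of $X$ are then independent, because they use different batches.

For one side, $r$ is uniform on $\{0,\dots,N\}$. It is independent of the order statistics of the $N+1$ points formed by the batch and $\sigma_j$. Given $r$, the side consists of $s=k_0+\lceil\eta r\rceil$ consecutive spacings of these points. Its length therefore has law $\mathrm{Beta}(s,N+2-s)$, whose reciprocal has mean $(N+1)/(s-1)$. Counting discarded bidders as zero, the expected reciprocal length is at most
$$\sum_{r=0}^N\frac1{k_0-1+\eta r}\le1+\frac1\eta\ln\Big(1+\frac{\eta N}{k_0-1}\Big)\le\frac\Lambda\eta .$$
Hence $\mathbf E\Delta(\sigma)\le2\kappa^2\Lambda^d/(\eta^{d+1}N)\le2\kappa^2\eta/B$. ∎

**Corollary 4.4.** *For every fixed cap $T$, the expected revenue of Algorithm 1 is at least*
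$$\mathrm{OPT}_T-\frac\varepsilon{120}\Big(5\,\mathrm{OPT}_T+12\,\frac{nT}B\Big).$$

*Proof.* Condition on the samples, and let $\bar\Delta=\mathbf E_\sigma\Delta(\sigma)$. For each $t\ge0$, the function $f(\sigma)=\pi_{D^\sigma\wedge T}(t)$ is nondecreasing and takes values in $[0,T]$. Lemma 4.3 gives
$$\pi_{\tilde D^\sigma}(t)\ge(1-2\eta)f(\underline\sigma)-T\Delta(\sigma).$$
By Lemma 4.2 and (1), for all $t$ simultaneously,
$$\mathbf E_\sigma\pi_{\tilde D^\sigma}(t)\ge(1-5\kappa^2d\eta)\,\mathbf E(Z_T-t)_+-T(\kappa\xi+\bar\Delta).$$
Lemma 3.2 now bounds the revenue below by $(1-5\kappa^2d\eta)\mathrm{OPT}_T-nT(\kappa\xi+2\bar\Delta)$. Finally, $\mathbf E[\kappa\xi+2\bar\Delta]\le12\kappa^2d\eta/B$, and $\kappa^2d\eta=\varepsilon/120$. ∎

### 4.1 Bounded Settings

In both bounded settings $\mathrm{OPT}_T=\mathrm{OPT}$ and $nT/B=1$. For values in $[0,1]$ we have $\mathrm{OPT}\le1$, so the loss in Corollary 4.4 is at most $17\varepsilon/120$. For values in $[1,H]$ we have $\mathrm{OPT}\ge1$, so the loss is at most $(17\varepsilon/120)\mathrm{OPT}$. This proves Parts 1 and 2 of Theorem 1.

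### 4.2 Regular Setting

We must show that the cap loses little revenue and is not too large. Let $S$ be the set in the tail condition, and put $\rho_*=\sup_{\sigma\notin S}\rho(\sigma)$. We use the inequality
$$1-(1-x)^n\ge\frac{nx}{1+nx},\qquad x\in[0,1].\tag{2}$$

**Lemma 4.5.** *We have $\rho_*\le\big(2+\frac\varepsilon{nq}\big)\mathrm{OPT}$.*

*Proof.* Let $E$ be the event that some signal lies in $S$. On $E$, the optimal revenue is at least $\rho_*$.

Consider the optimal revenue from the bidders outside $S$. Its conditional expectation, given the number of signals in $S$, is nonincreasing in that number. So its expectation given $E$ is at most $\mathrm{OPT}^S\le\mathrm{OPT}$. Removing bidders never increases the optimal revenue, and therefore
$$\tfrac\varepsilon2\,\mathrm{OPT}\ge\mathrm{OPT}-\mathrm{OPT}^S\ge\Pr[E]\,(\rho_*-\mathrm{OPT}).$$
By (2), $1/\Pr[E]\le1+1/(nq)$. Rearranging gives the claim. ∎

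**Lemma 4.6** (Truncation). *Fix $T$, and let $\tau$ be the probability that a random bidder's value exceeds $T$. Then*
$$\mathrm{OPT}_T\ge\Big(1-\frac\varepsilon2-\frac{\varepsilon B\tau}8\Big)\mathrm{OPT}.$$

*Proof.* Let $u=\Pr[V>T\mid\sigma]$. We first claim that, for $\sigma\notin S$,
$$\pi_{D^\sigma\wedge T}(t)\ge\pi_{D^\sigma}(t)-u(\rho_*+t).\tag{3}$$
This is immediate if $u=1$. Otherwise, let $R$ be the revenue curve of $D^\sigma$. Then $\pi_{D^\sigma}(t)$ is the larger of $0$ and $\sup_{x\in(0,1]}(R(x)-tx)$.

Given $x$, put $y=u+(1-u)x$. Since $y>u$, capping does not change $R(y)$. Concavity and $R(1)\ge0$ give $R(y)\ge(1-u)R(x)\ge R(x)-u\rho_*$. Also $ty\le tx+tu$. This proves (3).

Fix $T'>T$. Let $Z$ be $Z_{T'}$ with the signals in $S$ contributing zero. Averaging (3) gives
$$\mathbf E(Z_T-t)_+\ge\mathbf E(Z-t)_+-\tau\rho_*-\tau t.$$
Apply Lemma 3.1 and let $T'\to\infty$. With Lemma 4.5, this yields
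$$\mathrm{OPT}_T\ge\mathrm{OPT}^S-n\tau(\rho_*+2\,\mathrm{OPT})\ge\Big(1-\frac\varepsilon2-\tau\Big(4n+\frac\varepsilon q\Big)\Big)\mathrm{OPT}.$$
The choice of $B$ ensures that $4n+\varepsilon/q\le\varepsilon B/8$. ∎

*Proof of Part 3 of Theorem 1.* Write the $B$ additional values as quantiles of the unconditional value distribution. Then $T$ is the quantile at $U$, the second-smallest of $B$ uniform points. Hence, for a fresh value $V$,
$$\Pr[V>T\mid U]\le U\le\Pr[V\ge T\mid U],\qquad \mathbf EU=\frac2{B+1},\qquad\mathbf E\frac1U=B.$$
Lemma 4.6 gives $\mathbf E\,\mathrm{OPT}_T\ge(1-3\varepsilon/4)\mathrm{OPT}$.

Posting the price $T$ earns at least $T(1-(1-U)^n)$. By (2), $T\le(1+1/(nU))\mathrm{OPT}$, so $\mathbf E[nT/B]\le2\,\mathrm{OPT}$.

The cap is independent of the other batches. By Corollary 4.4, the expected revenue is at least $(1-3\varepsilon/4-29\varepsilon/120)\mathrm{OPT}\ge(1-\varepsilon)\mathrm{OPT}$. ∎

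## 5 Lower Bounds

**Theorem 2.** *For every $d\ge1$ there is $c_d>0$ with the following property. For all $n\ge1$ and $\varepsilon\le c_d$, even with uniform signals, every learner needs*

1. *$\Omega(n\log^d(2n)\,\varepsilon^{-d-2})$ samples for values in $[0,1]$;*
2. *$\Omega(nH\varepsilon^{-d-2})$ samples for values in $[1,H]$, if $H\ge2e^{2d}$;*
3. *$\Omega((n/\varepsilon+1/q)\,\varepsilon^{-d-2})$ samples for regular instances with a $q$-bounded tail, if $q\le c_d\varepsilon$.*

Throughout, $\gamma$ is a sufficiently large multiple of $\varepsilon$, depending only on $d$. We take $c_d$ small enough that $\gamma\le e^{-2d}/32$, and put $\theta=8\gamma$.

**The Grid.** Let $z_l=z_0(1+\theta)^l$ for $0\le l\le L$, where $L\theta\ge1$ and $z_L\le1$. Put $I_0=[0,z_0]$ and $I_l=(z_{l-1},z_l]$. For $c\in\{0,\dots,L\}^d$, the *cell* $c$ consists of the signals with $1-\sigma_j\in I_{c_j}$ for all $j$. Let $\mu_c$ be its probability. Give it the *activity*
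$$a_c=A(1+\theta)^{-\sum_jc_j},$$
where $A\le1$ is a parameter. Call the cell *inner* if all $c_j\ge1$.

Every inner cell has $\mu_ca_c=w:=A\big(z_0\theta/(1+\theta)\big)^d$. The total activity is
$$\lambda:=\sum_c\mu_ca_c=Az_0^d\Big(1+\frac{L\theta}{1+\theta}\Big)^d,\qquad\text{so}\qquad3^{-d}\lambda\le L^dw\le\lambda.\tag{4}$$
The *short grid of mass $p$* has $L=\lceil1/\theta\rceil$ and $z_L=p^{1/d}$. It satisfies $e^{-2d}A\le a_c\le A$ and $e^{-2d}Ap\le\lambda\le Ap$.

**The Instances.** Each construction specifies distributions $D_a^+$ and $D_a^-$ for every activity $a$, and a default distribution. Given signs $\beta_c\in\{\pm1\}$, signals in cell $c$ get $D_{a_c}^{\beta_c}$, and signals outside the grid get the default. In every distribution, the positive part of the virtual value is nondecreasing, so the optimal revenue is $\mathbf E\max_i(\varphi_i)_+$.

We require the following, for some set of values $Y$, some threshold $t\ge0$, and some $\chi,y,g>0$.

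- **(a)** Both $D_{a'}^\pm$ dominate both $D_a^\pm$ when $a'\ge(1+\theta)a$, and all of them dominate the default.
- **(b)** We have $\chi^2(D_a^+\|D_a^-)\le a\chi$, and the measure $\min\{D_a^+,D_a^-\}$ gives $Y$ mass at least $ay$.
- **(c)** On $Y$, the virtual value is at least $t+g$ under $D_a^+$ and at most $t-g$ under $D_a^-$.
- **(d)** There is a set $Q$ of (signal, value) profiles of $n-1$ bidders on which their joint law does not depend on $\beta$. On $Q$, none of them has a value in $Y$, and the maximum of $0$ and their virtual values is $t$.

Condition (a) makes every instance monotone in the signal.

**Lemma 5.1.** *If $m\le L^d/(2\lambda\chi)$, then on some instance the learner's expected loss is at least $3^{-d}gy\,n\lambda\Pr[Q]/4$.*

*Proof.* We use Assouad's method, choosing $\beta$ uniformly at random. By Fact 2.1, the loss is at least the expectation of
$$\max_i(\varphi_i)_+-\sum_ix_i\varphi_i,$$
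which is always nonnegative.

For a bidder $i$ and an inner cell $c$, let $F_{i,c}$ be the event that $i$ has signal in $c$ and value in $Y$, and that the other bidders' profile lies in $Q$. These events are disjoint. On $F_{i,c}$, the displayed quantity is at least $g(1-x_i)$ if $\beta_c=1$, and at least $gx_i$ if $\beta_c=-1$.

Fix all other signs. Let $P^\pm$ be the joint laws of the samples and the bidders under the two choices of $\beta_c$. The two laws of the $m$ samples have Kullback–Leibler divergence at most $mw\chi\le1/2$. By Pinsker's inequality, their minimum has mass at least $1/2$. So $F_{i,c}$ contributes at least
$$\frac g2\int_{F_{i,c}}\min\{dP^+,dP^-\}\ge\frac g2\cdot\frac12\cdot\mu_ca_cy\cdot\Pr[Q].$$
Sum over the $n$ bidders and the $L^d$ inner cells, and use (4). ∎

### 5.1 Bounded Settings

Fix $v_0<v_1<v_2$ with $v_1=(v_2+t)/2$. The default is the point mass at $v_0$. Let $D_a^\pm$ give the three values the probabilities
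$$1-a,\qquad a(\tfrac12\pm\gamma),\qquad a(\tfrac12\mp\gamma).$$
The virtual values are
$$\varphi(v_0)=\frac{v_0-av_1}{1-a},\qquad\varphi(v_1)=t\pm\frac{(v_2-t)\gamma}{1/2\pm\gamma},\qquad\varphi(v_2)=v_2,$$
where $v_0$ is absent if $a=1$. We will have $av_1\ge v_0$, so $\varphi(v_0)\le0$.

Condition (a) holds because $(1+8\gamma)(\frac12-\gamma)\ge\frac12+\gamma$. Conditions (b) and (c) hold with $Y=\{v_1\}$, $\chi=32\gamma^2$, $y=1/4$ and $g=(v_2-t)\gamma$.

*Proof of Part 1.* Take $v_0=0$, $v_2=1$ and $t=0$. Let $z_L=1$ and $L=\lceil(1+d^{-1}\ln n)/\theta\rceil$. Then $z_0^d\ge e^{-\theta Ld}\ge e^{-2d}/n$. By (4), we can choose $A\le1$ so that $\lambda=e^{-2d}/n$.

Let $Q$ be the event that all other bidders have value $0$. It satisfies (d), and $\Pr[Q]\ge1-n\lambda\ge1/2$. By Lemma 5.1, the loss is $\Omega(\gamma)$, and hence exceeds $\varepsilon$, unless
$$m>\frac{L^d}{2\lambda\chi}=\Omega\big(n\log^d(2n)\,\gamma^{-d-2}\big).\qquad∎$$

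*Proof of Part 2.* Take $v_0=1$ and $v_2=H$. Let $t=1$ if $n\ge2$, and $t=0$ if $n=1$. Use the short grid with $A=1$ and mass $p=1/(nH)$. Then $a_cv_1\ge e^{-2d}H/2\ge1$.

Let $Q$ be the event that all other signals lie outside the grid. Those bidders have virtual value $1$, so (d) holds, and $\Pr[Q]\ge1-np\ge1/2$. Also $\mathrm{OPT}\le1+npH=2$. Lemma 5.1 gives a loss of $\Omega(H\gamma\cdot np)=\Omega(\gamma)$, unless $m=\Omega(nH\gamma^{-d-2})$. ∎

### 5.2 Regular Setting

Put $h=1/\gamma$. Both distributions are supported on $[0,2h]$, with an atom at $2h$. Their survival functions there are
$$G_a^-(v)=\frac a{v+a},\qquad
G_a^+(v)=\begin{cases}\dfrac a{v+a},&v\le h,\\[2mm] \dfrac a{h+a}\cdot\dfrac{h-2}{v-2},&v\ge h.\end{cases}$$
The virtual value is $2h$ at the atom. Elsewhere it is $-a$, except that it equals $2$ on $Y=(h,2h)$ under $D_a^+$. So both distributions are regular.

On $[h,2h]$, the ratio $G_a^+/G_a^-$ lies in $[\frac{h-2}{h+a},1]\subseteq[1-3\gamma,1]$. On $Y$, the ratio of the densities is
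$$\frac{h-2}{h+a}\Big(\frac{v+a}{v-2}\Big)^2\in\Big[\frac{h-2}{h+a},\frac{h+a}{h-2}\Big]\subseteq[1-3\gamma,\,1+4\gamma].$$
Moreover, $G_a^-(h)\le a\gamma$ and $D_a^-(Y)\ge a\gamma/3$. Hence (b) holds with $\chi=16\gamma^3$ and $y=\gamma/6$.

For (a), it suffices to show $G_{a'}^+\ge G_a^-$ when $a'\ge(1+8\gamma)a$. This is clear on $[0,h]$. On $[h,2h]$, the ratio is at least $(1-3\gamma)(1+8\gamma)(1-\gamma)\ge1$.

*Proof of Part 3.* Assume that $q\le e^{-2d}\varepsilon/32$. We use the short grid, with parameters chosen in two cases.

**Case A: $q\le e^{-2d}\varepsilon/(32n)$.** Take $A=1$ and $p=16e^{2d}q/\varepsilon\le1/(2n)$. The default is the point mass at $0$. Take $t=0$ and $g=e^{-2d}$. Let $Q$ be the event that all other signals lie outside the grid. Then (c) and (d) hold, and $\Pr[Q]\ge1/2$.

**Case B: $q>e^{-2d}\varepsilon/(32n)$.** Here $n\ge2$. Take $A=1/n$ and $p=1/2$. The default has survival function $a_\circ/(v+a_\circ)$ on $[0,1]$ and an atom at $1$, where $a_\circ=e^{-2d}A$. It is regular and dominated by every $D_{a_c}^\pm$. Its virtual value is $1$ at the atom and negative elsewhere.

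Take $t=g=1$. Let $Q$ be the event that all other values are below $h$, and that at least one other bidder is at the default atom. Then (c) and (d) hold. Each bidder is at that atom with probability at least $e^{-2d}/(4n)$, and has value at least $h$ with probability at most $\gamma/n$. By (2),
$$\Pr[Q]\ge e^{-2d}/16-\gamma\ge e^{-2d}/32.$$

In both cases every monopoly revenue is at most $A$, and so $\mathrm{OPT}\le2npA$. Posting the price $1$ shows that
$$\mathrm{OPT}\ge1-(1-\lambda/2)^n\ge n\lambda/4\ge e^{-2d}npA/4.$$
Removing any set of signals of probability $q$ loses at most $nqA$. Since $p\ge16e^{2d}q/\varepsilon$, this is at most $(\varepsilon/4)\mathrm{OPT}$. So every instance has a $q$-bounded tail.

Lemma 5.1 gives a loss of $\Omega(\gamma\,npA)=\Omega(\gamma)\cdot\mathrm{OPT}$, unless $m=\Omega(\gamma^{-d-3}/(Ap))$. In Case A this bound is $\Omega(q^{-1}\varepsilon^{-d-2})$, and $n/\varepsilon\le1/q$. In Case B it is $\Omega(n\varepsilon^{-d-3})$, and $1/q=O(n/\varepsilon)$. ∎

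## 6 Growing Dimension

In this section all hidden constants are absolute.

**Theorem 3.** *Let the signals be uniform on $[0,1]^d$, let the values lie in $[0,1]$, and put $\ell=\ln(4dn/\varepsilon)$. Then $\exp\big(O(\sqrt d\,\ell^{5/2}\varepsilon^{-2})\big)$ samples suffice. For $\varepsilon\le1/20$ and large $d$, every learner needs $\exp(\Omega(\sqrt d))$ samples.*

The upper bound adapts the low-degree method for monotone functions of Bshouty and Tamon [BT96], on a coarse grid as in [HY22]. We smooth the instance with noise that only lowers signals, so that Lemma 3.2 still applies.

*Proof of the upper bound.* It suffices to obtain loss $6\varepsilon$ when $1/\varepsilon$ is an integer.

**Rounding.** Use the prices $p\in\{\varepsilon,2\varepsilon,\dots,1\}$. Split each coordinate into $J=2\lceil dn/\varepsilon\rceil$ equal intervals, and treat the resulting cell $x\in\{1,\dots,J\}^d$ as the signal. The function $g_p(x)=\Pr[V\ge p\mid x]$ is nondecreasing in $x$. Put
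$$\pi_x(t)=\max_p\,(p-t)_+\,g_p(x).$$
For $\sigma$ in cell $x$, the distribution $D^\sigma$ is dominated by the average over the cell $x+(1,\dots,1)$, if that cell exists. This fails to exist with probability at most $d/J$. Rounding a price down reduces it by less than $\varepsilon$. Therefore
$$\mathbf E_x\pi_x(t)\ge\mathbf E(Z-t)_+-\varepsilon/n,\qquad\text{where }Z=(Z_1-\varepsilon)_+ .\tag{5}$$
By (1), $W(Z)\ge\mathrm{OPT}-\varepsilon$.

**Smoothing.** Let $\zeta=\varepsilon^2/(3\sqrt{d\ell})$. Obtain $x'$ from $x$ as follows. Each coordinate in the upper half of its range is, independently with probability $\zeta$, resampled uniformly from the lower half. Let $K$ be this kernel, and put $h_p(x)=\mathbf E[g_p(x')\mid x]$. Then $h_p\le g_p$, and $h_p$ is nonincreasing in $p$.

The law $\nu$ of $x'$ has density $\Phi=\prod_j(1+\zeta s_j)$ with respect to the uniform law. Here $s_j=1$ on the lower half and $s_j=-1$ on the upper half. We have $\mathbf E\Phi^2=(1+\zeta^2)^d\le2$ and $\ln\Phi\ge\zeta\sum_js_j-d\zeta^2$.

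By Hoeffding's inequality, $\Phi\ge1-\varepsilon^2$ except with probability $e^{-2\ell}\le\varepsilon^2/n$. So $\mathbf E[g_p-h_p]\le\varepsilon^2\mathbf Eg_p+\varepsilon^2/n$. Sum this over the $1/\varepsilon$ prices, using $(p-t)_+\mathbf Eg_p\le\mathbf E_x\pi_x(t)$. We obtain
$$\mathbf E_x\max_p\,(p-t)_+\,h_p(x)\ge(1-\varepsilon)\,\mathbf E_x\pi_x(t)-\varepsilon/n.\tag{6}$$

**Estimation.** In one coordinate, view $K$ as a map from $L^2(\nu)$ to $L^2(\text{uniform})$. It fixes constants. The functions of $\nu$-mean zero split into three orthogonal spaces:

- functions of sum zero supported on the lower half;
- functions of sum zero supported on the upper half;
- functions constant on each half.

The map $K$ sends these to orthogonal spaces of mean-zero functions. It multiplies squared norms by $\frac1{1+\zeta}$, $1-\zeta$ and $\frac{1-\zeta}{1+\zeta}$, respectively. Each factor is at most $\frac1{1+\zeta}$.

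Take tensor products of the corresponding orthonormal bases. Define the degree of a product as its number of nonconstant factors. Since $\|g_p\|_{L^2(\nu)}\le1$, the part of $h_p=Kg_p$ of degree above $k$ has squared norm at most $(1+\zeta)^{-k}$.

There are at most $(dJ)^k$ basis functions $\psi$ of degree at most $k$, and each is bounded by $J^{k/2}$. For a sample $(x,V)$, the quantity
$$\mathbf 1(V\ge p)\sum_{x''}\psi(x'')K(x'',x)$$
has mean $\langle h_p,\psi\rangle$ and absolute value at most $J^{k/2}\Phi(x)$. Averaging over $m$ samples estimates all these coefficients, and gives a function $\hat h_p$ with
$$\mathbf E\|\hat h_p-h_p\|_2^2\le(1+\zeta)^{-k}+2(dJ^2)^k/m.$$
This is at most $\varepsilon^4/n^2$ for some $k=O(\ell/\zeta)$ and $m=\exp(O(k\ell))$, as required.

Put $\Delta(x)=\sum_p|\hat h_p(x)-h_p(x)|$, so that $\mathbf E\Delta(x)\le\varepsilon/n$. Define an estimate supported on the prices and $0$ by letting $\tilde G_x(p)$ be $\max_{p'\ge p}\hat h_{p'}(x)$, clipped to $[0,1]$. Then $|\tilde G_x(p)-h_p(x)|\le\Delta(x)$.

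By (5) and (6), Lemma 3.2 applies with $\alpha=1-\varepsilon$ and $b=2\varepsilon/n+\mathbf E_x\Delta(x)$. The expected revenue is at least $(1-\varepsilon)(\mathrm{OPT}-\varepsilon)-4\varepsilon\ge\mathrm{OPT}-6\varepsilon$. ∎

*Proof of the lower bound.* We use a theorem of Blum, Burch and Langford [BBL98]. Given $s\ge d'$ uniform examples, every algorithm has expected error at least $\frac12-O(\log(sd')/\sqrt{d'})$ on some monotone function $f:\{0,1\}^{d'}\to\{0,1\}$.

Take $d'=d-1$. A bidder has value $0$ if her first signal coordinate is below $1-1/n$. Otherwise she has value $(1+f(z))/2$, where $z$ records which of her other coordinates are at least $1/2$. This instance is monotone, and its samples can be generated from examples of $f$.

With probability at least $1/e$, exactly one bidder has a positive value, and her $z$ is uniform. Let $x$ be her winning probability when she bids $1/2$ and the others bid $0$.

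If $f(z)=0$, she pays at most $x/2$, so the loss is at least $(1-x)/2$. If $f(z)=1$, truthfulness bounds her payment by $1-x/2$, so the loss is at least $x/2$. Predicting $f(z)=0$ with probability $x$ therefore has error at most $2e\varepsilon<0.3$. Hence $m=\exp(\Omega(\sqrt d))$. ∎

## 7 Conclusion and Further Discussion

For every fixed dimension, we have determined the sample complexity of the signals model. The bounds match up to constants for values in $[0,1]$. They match up to a factor $\log^dB$ for values in $[1,H]$ and for regular values, in the ranges of Theorem 2.

The exact logarithmic factors in the last two settings remain open. In growing dimension, our bounds determine the power of $d$ in the exponent but not the dependence on $\varepsilon$. It would also be interesting to treat several items, where Fact 2.2 is no longer available.

## References

- **[B87]** L. Birgé. On the risk of histograms for estimating decreasing densities. *Ann. Statist.* 15(3), 1987.
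- **[BBL98]** A. Blum, C. Burch, J. Langford. On learning monotone Boolean functions. FOCS 1998.
- **[BD03]** G. Biau, L. Devroye. On the risk of estimates for block decreasing densities. *J. Multivariate Anal.* 86(1), 2003.
- **[BT96]** N. Bshouty, C. Tamon. On the Fourier spectrum of monotone functions. *J. ACM* 43(4), 1996.
- **[CR14]** R. Cole, T. Roughgarden. The sample complexity of revenue maximization. STOC 2014.
- **[DHP16]** N. Devanur, Z. Huang, A. Psomas. The sample complexity of auctions with side information. STOC 2016. We use arXiv:1511.02296v5, which contains the corrected proof of Fact 2.2.
- **[E07]** E. Elkind. Designing and learning optimal finite support auctions. SODA 2007.
- **[GHTZ21]** C. Guo, Z. Huang, Z. G. Tang, X. Zhang. Generalizing complex hypotheses on product distributions: auctions, prophet inequalities, and Pandora's problem. COLT 2021.
- **[GHZ19]** C. Guo, Z. Huang, X. Zhang. Settling the sample complexity of single-parameter revenue maximization. STOC 2019.
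- **[HMR18]** Z. Huang, Y. Mansour, T. Roughgarden. Making the most of your samples. *SIAM J. Comput.* 47(3), 2018.
- **[HY22]** N. Harms, Y. Yoshida. Downsampling for testing and learning in product distributions. ICALP 2022.
- **[HZG21]** A. Henzi, J. Ziegel, T. Gneiting. Isotonic distributional regression. *J. R. Stat. Soc. B* 83(5), 2021.
- **[JLX23]** Y. Jin, P. Lu, T. Xiao. Learning reserve prices in second-price auctions. ITCS 2023.
- **[JTWZ26]** Y. Jin, W. Tang, Y. Wang, M. Zhang. Query-sample tradeoffs for revenue maximization. arXiv:2611.31982.
- **[K62]** J. F. C. Kingman. Some inequalities for the queue GI/G/1. *Biometrika* 49, 1962.
- **[M81]** R. Myerson. Optimal auction design. *Math. Oper. Res.* 6(1), 1981.
- **[MD20]** A. Mösching, L. Dümbgen. Monotone least squares and isotonic quantiles. *Electron. J. Stat.* 14(1), 2020.
- **[RS16]** T. Roughgarden, O. Schrijvers. Ironing in the dark. EC 2016.
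- **[XZS22]** H. Xie, Y. Zhu, D. Shishkin. On the limitations of data-based price discrimination. arXiv:2204.12723.

## Appendix A: Proof of Lemma 4.1

We use Kingman's bound [K62]. If a random walk starts at $0$ and has i.i.d. increments of mean $-\eta<0$ and variance at most $1$, then its expected supremum is at most $1/(2\eta)$.

Let $U_{(1)}\le\dots\le U_{(k)}$ be the sorted points, with $U_{(0)}=0$ and $U_{(k+1)}=1$. Define
$$\Gamma_1=\max_{0\le i\le k}\big[(1-\eta)i-(k+1)U_{(i)}\big],\qquad
\Gamma_2=1+\max_{0\le i\le k+1}\big[(1-\eta)(k+1)U_{(i)}-i\big].$$
Both are nonnegative. If $C(u)=i$, then $U_{(i)}\le u\le U_{(i+1)}$. So the two inequalities of the lemma hold with $\Gamma=\Gamma_1+\Gamma_2$.

Let $S_i$ be the partial sums of independent exponential variables of mean $1$. We may write $U_{(i)}=S_i/S_{k+1}$, and the vector of these ratios is independent of $S_{k+1}$. Therefore
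$$(k+1)U_{(i)}=\mathbf E[S_i\mid U_{(1)},\dots,U_{(k)}].$$
Jensen's inequality and Kingman's bound give
$$\mathbf E\Gamma_1\le\mathbf E\sup_{i\ge0}\big[(1-\eta)i-S_i\big]\le\frac1{2\eta},\qquad
\mathbf E\Gamma_2\le1+\mathbf E\sup_{i\ge0}\big[(1-\eta)S_i-i\big]\le1+\frac1{2\eta}.$$
Hence $\mathbf E\Gamma\le1+1/\eta\le2/\eta$. ∎
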